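\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\nc}{\mathrm{ncRCD}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\lip}{lip}

\begin{document}

\title{A sharp Lipschitz-Volume inequality under lower curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a 1-Lipschitz map between $n$-dimensional Alexandrov spaces, or non-collapsed RCD spaces, which shrinks volumes by at most a factor $J>1/2$. We prove that $f$ shrinks the length of every curve, and the $k$-volume of every $k$-rectifiable set, by at most the same factor $J$, provided that $1-J\le c(n)\alpha^2$ at the boundary points involved. Here $\alpha$ measures the opening of the tangent cones. No condition is needed for $k=n-1$. For every $k\le n-2$ the condition is necessary, up to the value of $c(n)$. We also describe the gluing performed by $f$. The case $J=1$ is Lipschitz-Volume rigidity.
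\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Lipschitz-Volume rigidity theorem of N. Li \cite{Li15} concerns a 1-Lipschitz map $f$ from a finite disjoint union $X$ of $n$-dimensional Alexandrov spaces to an $n$-dimensional Alexandrov space $Y$. If $\vol f(X)=\vol X$, then $f$ preserves the length of every curve. If $f$ is also onto, then $Y$ is obtained from $X$ by gluing boundary points. Analogues were proved for non-collapsed Ricci limits in \cite{LW14}, and for non-collapsed RCD spaces without boundary in \cite{CDN24}. Recently Z. Li, Pasqualetto and Qian \cite{LPQ26} proved the preservation of length and the isometry on the interior for non-collapsed RCD spaces with boundary.

These theorems describe an equality case. We look for the inequality behind them. Call $f$ a \emph{$J$-map}, where $0<J\le1$, if it is 1-Lipschitz and
$$\vol f(A)\ge J\vol A\qquad\text{for every Borel set }A\subset X.$$
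By subadditivity, the maps in Li's theorem are exactly the 1-maps. A linear $J$-map of $\R^n$ shrinks lengths, and all $k$-volumes, by at most the factor $J$. The resulting bound for inverses of homeomorphisms between manifolds is familiar (see for instance \cite{AHZ26}). For much more general spaces, Meier and Rajala \cite{MR26} bound the distortion of \emph{almost every} curve under volume preserving Lipschitz maps, with a non-sharp constant. But the boundary is a null set, and the main point of Li's theorem is that it controls curves in the boundary. Does the sharp bound hold there?

The answer depends on how narrow the boundary is. We work with $\nc(K,n)$ spaces, $n\ge2$, that is, $\RCD(K,n)$ spaces whose measure is $\vol=\cH^n$. They include the $n$-dimensional Alexandrov spaces \cite{Pet11,ZZ10}. Let $\theta(x)\in(0,1]$ be the volume density at $x$. Define the \emph{aperture} at $x$ by
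$$\alpha(x)=\sup\big\{\min\{1,d(p,\partial T)\}:\ T\text{ is a tangent cone at }x,\ p\in T,\ |p|=1\big\}.$$
It is always positive (Lemma \ref{aperture}), and equals 1 at smooth boundary points. At a boundary point of an Alexandrov space it is the sine of the inradius of the space of directions. We write $\vol_k(f|_A)=\int_Y|A\cap f^{-1}(y)|\,d\cH^k(y)$ for the $k$-volume of $f(A)$ counted with multiplicity.

\begin{thmA}[LV-inequality]
There is $c(n)>0$ with the following property. Let $Y$ be an $\nc(K,n)$ space, let $X$ be a finite disjoint union of compact $\nc(K,n)$ spaces, and let $f\colon X\to Y$ be a $J$-map with $J>1/2$. Let $A\subset X$ be a countably $k$-rectifiable Borel set, $1\le k\le n-1$. Then
$$\vol_k(f|_A)\ge J\,\cH^k(A),$$
provided that $k=n-1$, or that
\begin{equation}\tag{$*$}\label{star}
1-J\le c(n)\,\alpha(x)^2
\end{equation}
for $\cH^k$-almost every $x\in A\cap\partial X$. Every curve $\gamma$ in $X$ satisfies
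$$\cL(f\circ\gamma)\ge J\,\cL(\gamma),$$
provided that $n=2$, or that \eqref{star} holds on $\gamma\cap\partial X$. Without these provisos we still have $\vol_k(f|_A)\ge J\int_A\theta\,d\cH^k$ and $\cL(f\circ\gamma)\ge J\int_\gamma\theta\,ds$. Moreover:
\begin{enumerate}
\renewcommand{\labelenumi}{(A.\arabic{enumi})}
\item Every fibre is finite, and $\sum_{x\in f^{-1}(y)}\theta(x)\le\theta(y)/J$.
\item If $|f^{-1}(y)|\ge2$, then $f^{-1}(y)\subset\partial X$. The restriction of $f$ to $\Int X$ is an open embedding whose inverse is locally $1/J$-Lipschitz.
\item If $f$ is onto and $d_{\mathcal R}$ is the metric obtained by gluing the fibres of $f$, then $J\,d_{\mathcal R}\le d_Y\le d_{\mathcal R}$.
\item If $J>2/3$, then $\{x:|f^{-1}(f(x))|\ge3\}$ has Hausdorff dimension at most $n-2$. If $f$ is also onto and $|f^{-1}(p)|\ge2$, then $\{y\in B_r(p):|f^{-1}(y)|=2\}$ has Hausdorff dimension $n-1$ for every $r>0$.
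\end{enumerate}
\end{thmA}

For $J=1$ condition \eqref{star} is empty, and we recover Theorem A of \cite{Li15} and the conclusions of \cite{LPQ26} quoted above. The factor $J$ and the range $J>1/2$ are optimal (Example \ref{eg.linear}). One would like to delete \eqref{star}. This is impossible, and the exponent 2 is the correct one.

\begin{thmB}
There is an absolute constant $C$ with the following property. Let $n\ge3$, $a>0$ and $0<J\le1-Ca^2$. Then there are a convex polyhedron $X\subset\R^n$ and an injective $J$-map $f\colon X\to\R^n$ such that, for every $1\le k\le n-2$, some $k$-dimensional box $A\subset\partial X$ satisfies
$$\alpha\ge a\ \text{ and }\ \theta\ge a\ \text{ on }A,\qquad \vol_k(f|_A)<J\,\cH^k(A).$$
If $J\le1-Ca$, then $f$ extends to a $J$-map from a finite disjoint union of convex polyhedra onto a box.
\end{thmB}

For Alexandrov spaces the threshold can be expressed through volume alone.

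\begin{cor}\label{cor.density}
In Theorem A, suppose that $\theta\ge\theta_0>0$ on $X$. Then \eqref{star} holds everywhere once $J\ge J_0(n,\theta_0)$, where $J_0<1$. If the components of $X$ are Alexandrov spaces, one can take $J_0=1-c'(n)\theta_0^2$ with $c'(n)>0$. For $n\ge3$ this order in $\theta_0$ is optimal.
\end{cor}

We also obtain a sharp quantitative form of the converse \cite{Li15} to Petrunin's gluing theorem \cite{Pet97}.

\begin{cor}\label{cor.glue}
In Theorem A, let $X=X_1\amalg X_2$ and assume \eqref{star} on $\partial X$. Suppose that the fibres of $f$ with more than one point are the pairs $\{x,\phi(x)\}$, where $\phi\colon\partial X_1\to\partial X_2$ is a bijection. Then $\phi$ is $1/J$-bi-Lipschitz for the intrinsic metrics of the boundaries.
\end{cor}

As in \cite{LPQ26}, the proof passes to tangent cones. There the problem is whether the image of a wedge can wrinkle more and more finely towards its edge. The new step shows that under \eqref{star} the mean energy of the wrinkles at one scale is a small fraction of their mean energy at a larger scale, and that any violation of the inequality adds a positive term to the smaller side. The energy is bounded at all scales, so no violation is possible.

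Section 1 states the result for cones and gives the examples, including Theorem B. Section 2 collects known facts. Section 3 treats the interior and the gluing, and Section 4 treats the boundary. The applications are in Section 5.

\medskip
\noindent\textbf{Conventions and Notations}
\begin{itemize}
\item $|xy|$ is the distance and $B_r(x)$ is the open ball. Different components of $X$ are at infinite distance.
\item $\cL(\gamma)$ is the length of a curve, defined on a compact interval.
\item $\lip u$ is the pointwise Lipschitz constant of $u$. For a matrix, $|M|$ is the operator norm.
\item In a metric cone, $o$ is the vertex, $|p|=|op|$, and $p\mapsto sp$ is the dilation.
\item $S^k$ is the set of points at which no tangent cone splits off $\R^{k+1}$. The boundary $\partial X$ is the closure of $S^{n-1}\setminus S^{n-2}$ \cite{DPG18,BNS22}, and $\Int X=X\setminus\partial X$. For Alexandrov spaces this is the usual boundary.
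\item $G_Y=\{y\in Y:|f^{-1}(y)|\ge2\}$. A point of $f^{-1}(G_Y)$ is called \emph{glued}.
\end{itemize}

\section{The Lipschitz-Volume inequality and examples}

A 1-Lipschitz map is a $J$-map if and only if
\begin{equation}\label{pull}
\vol f^{-1}(E)\le J^{-1}\vol E\qquad\text{for every Borel set }E\subset Y.
\end{equation}
In particular, preimages of null sets are null. The glued metric in (A.3) is
$$d_{\mathcal R}(y,y')=\inf\Big\{\sum_{i=1}^N|p_iq_i|:\ f(p_1)=y,\ f(q_i)=f(p_{i+1}),\ f(q_N)=y'\Big\}.$$

Let $1\le k\le n-1$. Let $X=\R^k\times Z$ and $Y=\R^k\times W$ be $\nc(0,n)$ spaces, where $Z$ and $W$ are metric cones. We call a $J$-map $f=(g,h)\colon X\to Y$ \emph{split} if
$$f(t,o)=(\Lambda t,o)\qquad\text{for all }t\in\R^k,$$
where $\Lambda$ is an invertible linear map. The inequalities of Theorem A reduce to the following statement.

\begin{thm}\label{cone}
Let $f$ be a split $J$-map with $J>1/2$. Then $|\det\Lambda|\ge J\theta(0,o)$. Moreover, $|\det\Lambda|\ge J$ in each of the following cases.
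\begin{enumerate}
\item $k=n-1$.
\item $f$ is a bi-Lipschitz homeomorphism.
\item There are $0<\alpha\le1$ and $p\in X$ with $|p|=1$, $B_\alpha(p)\subset\Int X$ and $1-J\le c_0(n)\alpha^2$. Here $c_0(n)>0$ depends only on $n$.
\end{enumerate}
\end{thm}

Here is the outline for $k=1$. If $f(\Int X)$ contains a line $\R\times\{w\}$, we can lift it by (A.2) and obtain $|\Lambda|\ge J$. In general the image may twist around the axis and contain no such line. We use instead a tube that follows the image, at a cost given by the transversal energy of its center. The tube also yields a gain, which controls the transversal energy of the curves $f(\cdot,x)$. We choose the center to be the image of a line $R$ times further from the axis, contracted by the factor $1/R$. This divides the cost by $R^2$. Condition (3) ensures that the tube stays in the image.

\begin{example}\label{eg.linear}
Compress a cube by the factor $J$ in one direction. This gives equality in Theorem A for boxes containing that direction, in the interior or in the boundary. Folding a cube in half is a $\frac12$-map which glues interior points, so (A.2) fails for $J=1/2$. Finally, take two flat cylinders of circumferences $1$ and $J$, compress the first to circumference $J$, and glue them into a torus. This shows that the constant in Corollary \ref{cor.glue} is optimal.
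\end{example}

The next construction is modelled on the period doubling folds of a hanging drape; compare \cite{BeK17}.

\begin{proof}[\bf Proof of Theorem B]
Taking products with a cube, we may assume $n=3$. Let $\omega\in(0,1)$ be a small absolute constant, to be fixed below, and put $\sigma=4a/\omega^2$. Since $Ca^2<1$, choosing $C$ large makes $\sigma$ as small as we wish compared with $\omega$. The implied constants below are absolute. Let
$$\Omega=\{(t,\rho,z):0\le t\le1,\ 0\le\rho\le1,\ |z|\le4a\rho\}.$$
Along the open edge $\{\rho=0,\ 0<t<1\}$ we have $\alpha=\sin(\arctan4a)\ge a$ and $\theta=\pi^{-1}\arctan4a\ge a$.

Choose a smooth function $\chi$ supported in $(1/2,2)$ with $\sum_{i\in\mathbb Z}\chi(2^i\rho)^2=1$ for $\rho>0$. Set
$$u(t,\rho)=\sigma\omega\sum_i\chi(2^i\rho)\,2^{-i}\sin(2^it/\omega),\qquad v(t,\rho)=\int_0^t\Big(\frac{\sigma^2}4-\frac{u_t(s,\rho)^2}2\Big)ds.$$
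At most two terms of $u$ are nonzero at each point. The integrand is a sum of at most four cosines, with frequencies comparable to $1/(\omega\rho)$ and no constant term. Hence, for $i+j\le2$,
$$\partial_t^i\partial_\rho^ju=O\big(\sigma(\omega\rho)^{1-i}\rho^{-j}\big),\qquad \partial_t^i\partial_\rho^jv=O\big(\sigma^2(\omega\rho)^{1-i}\rho^{-j}\big).$$
Consider the surface $S(t,\rho)=\big((1-\sigma^2/4)t+v,\ \rho,\ u\big)$. We have $S_t=(1-u_t^2/2,\,0,\,u_t)$ and $S_\rho=(v_\rho,1,u_\rho)$, so
$$|S_t|^2=1+O(\sigma^4),\qquad|S_\rho|^2=1+O(\sigma^2\omega^2),\qquad\langle S_t,S_\rho\rangle=O(\sigma^2\omega).$$
The upward unit normal $N$ satisfies $N=e_3+O(\sigma)$ and $dN=O(\sigma/(\omega\rho))$. Put $F=S+zN$. On $\Omega$ we have $z\,dN=O(\sigma^2\omega)$. Therefore $dF=I+O(\sigma)$, and the singular values of $dF$ lie in $[1-\delta,1+\delta]$ with $\delta=O(\sigma^2\omega)$. Since $\Omega$ is convex, $F$ extends to an injective $(1+\delta)$-Lipschitz map of $\Omega$, and
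$$F(t,0,0)=\big((1-\sigma^2/4)t,0,0\big).$$

Fix $\omega$ so that $6\delta\le\sigma^2/8$, and put $J_1=1-\sigma^2/8$. For $C$ large we have $J\le J_1$. Let $D=(1+\delta)\operatorname{diag}(J_1/J,1,1)$, $X=D\Omega$ and $f=F\circ D^{-1}$. The map $D$ does not change $\alpha$ or $\theta$ along the edge. The map $f$ is injective and 1-Lipschitz, and its Jacobian is at least $(1-6\delta)J/J_1\ge J$. It multiplies lengths on the edge by at most $(1-\sigma^2/4)J/J_1<J$.

For the last assertion, note that $F-\mathrm{id}$ extends to an $O(\sigma)$-Lipschitz map of $\R^3$ vanishing outside $Q=[-2,2]^3$. Thus $F$ extends to a $(1+O(\sigma))$-bi-Lipschitz homeomorphism of $Q$. Cut the closure of $Q\setminus\Omega$ into finitely many convex polyhedra. Enlarge each by the Lipschitz constant of $F$, and map it to $Q$ by the inverse dilation followed by $F$. These maps are 1-Lipschitz with Jacobian $1-O(\sigma)\ge J$, and all the images overlap only in null sets.
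\end{proof}

\section{Preliminaries}

We use the following facts about an $\nc(K,n)$ space $X$.

\begin{enumerate}
\renewcommand{\labelenumi}{(P\arabic{enumi})}
\item $X$ is proper and geodesic, and satisfies the Bishop-Gromov inequality and the measure contraction property \cite{St06}. The density $\theta$ is lower semicontinuous, at most 1, and equal to 1 exactly at the regular points. On compact sets, $\vol B_r(x)$ is comparable to $r^n$ for $r\le1$ \cite{DPG18}.
\item Pointed $\nc(K,n)$ spaces with $\vol B_1\ge v>0$ form a compact class, and volume is continuous on it. Every tangent cone at $x$ is an $\nc(0,n)$ metric cone with density $\theta(x)$ at the vertex \cite{DPG16,DPG18}.
\item The singular set is $S^{n-1}$, and $\dim_HS^k\le k$ \cite{DPG18}. A point of $S^{n-1}\setminus S^{n-2}$ has a half-space as a tangent cone. Hence $\theta\le1/2$ on $\partial X$, and $S^{n-2}$ contains both $\{\theta<1/2\}$ and the singular points of $\Int X$.
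\item For a fixed small $\delta=\delta(n)$, the open set $X^\delta=\{\theta>1-\delta\}$ is a topological $n$-manifold \cite{CC97,KM21}.
\item Up to a null set, $X$ is covered by countably many bi-Lipschitz images of compact subsets of $\R^n$ \cite{MN19,DPG18}.
\item An $\RCD(0,m)$ space, $m\ge2$, containing a line is the metric measure product of that line and an $\RCD(0,m-1)$ space \cite{Gi13}.
\item An $\RCD(0,m)$ space has doubling constant $2^m$. For every ball $B$ of radius $s$ and every Lipschitz $u$, one has $\int_B|u-u_B|^2\le C(m)s^2\int_B(\lip u)^2$, where $u_B$ is the mean \cite{Ra12,HK00}.
\end{enumerate}

We also use metric differentiability and the area formula for Lipschitz maps from subsets of $\R^k$ to metric spaces \cite{Ki94}, and the following topological result.

\begin{thm}[{\cite[Theorem 3.4]{BoK02}}]\label{bk}
A continuous map of bounded multiplicity from a closed $n$-ball to $\R^n$ maps some nonempty open set homeomorphically onto an open set.
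\end{thm}

The next lemma plays the role of the dimension comparison in \cite{Li15}. The covering argument goes back to \cite{CC00}.

\begin{lem}[Generic geodesics]\label{generic}
Let $Y$ be an $\nc(K,n)$ space and let $N_0,N_1\subset Y$ satisfy $\cH^n(N_0)=\cH^{n-1}(N_1)=0$. For almost every $y$, and then for almost every $y'$, there is a unique geodesic $\sigma$ from $y$ to $y'$. It consists of regular points, misses $N_1$, and satisfies $\cH^1(\sigma\cap N_0)=0$.
\end{lem}

\begin{proof}
Uniqueness is proved in \cite{GRS16}, and the almost everywhere convexity of the regular set in \cite{De25}. Fix $y\notin N_1$, $R>1$ and $0<\epsilon<1/2$. Parametrize the geodesic $\sigma_{y'}$ on $[0,1]$. Measure contraction gives
$$\vol\{y'\in B_R(y):\sigma_{y'}(s)\in E\}\le C\vol E\qquad(\epsilon\le s\le1),$$
with $C=C(K,n,R,\epsilon)$. The assertion about $N_0$ follows by Fubini's theorem.

Suppose $\sigma_{y'}$ meets $B_\rho(z)$, $\rho\le\epsilon$, at a time $s\ge2\epsilon$. Then it lies in $B_{2\rho}(z)$ during $[s-\rho/R,s]$. Hence such $y'\in B_R(y)$ form a set of volume at most $C'\rho^{n-1}$. Cover $N_1$ by balls with $\sum\rho_i^{n-1}$ arbitrarily small. Then let $\epsilon\to0$ and $R\to\infty$.
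\end{proof}

We call such geodesics \emph{generic}. Countably many sets $N_0,N_1$ can be handled at once. Any two sets of positive volume are joined by a generic geodesic.

Finally, let $F,F'$ be locally Lipschitz maps from an open subset of $\R^k$ to $\R^k$ with $|dF|,|dF'|\le L$. Let $\varphi$ be Lipschitz with compact support in this open set. Then
\begin{equation}\label{null}
\Big|\int\varphi\,(\det dF-\det dF')\Big|\le C(k)L^{k-1}\int|F-F'|\,|\nabla\varphi|.
\end{equation}
To see this, write the difference of determinants as
$$\sum_idF'_1\wedge\dots\wedge dF'_{i-1}\wedge d(F_i-F_i')\wedge dF_{i+1}\wedge\dots\wedge dF_k$$
and integrate by parts.

\section{Gluing dimensions and the inequality on interiors}

In this section $f\colon X\to Y$ is a $J$-map with $J>1/2$. The components of $X$ need not be compact until the final proof.

\begin{lem}\label{basic}
\begin{enumerate}
\item $\sum_{x\in f^{-1}(y)}\theta(x)\le\theta(y)/J$. In particular, $f$ has bounded multiplicity on compact sets.
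\item For each compact $Q\subset X$ there is $C_Q$ such that $\cH^s(Q\cap f^{-1}(E))\le C_Q\cH^s(E)$ for all $E\subset Y$ and $0<s\le n$.
\item $G_Y$ is a Borel null set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Small balls of radius $r$ about finitely many points of the fibre are disjoint and are mapped into $B_r(y)$. Apply \eqref{pull} and let $r\to0$.

(2) This is the standard argument for regular maps in the sense of \cite{DS97}. Let $E'\subset Y$ have diameter at most $r\le1$. Take a maximal $2r$-separated subset of $Q\cap f^{-1}(E')$. The $r$-balls about its points are disjoint and are mapped into one ball of radius $2r$. By \eqref{pull} and (P1), their number is bounded in terms of $Q$. So $Q\cap f^{-1}(E')$ is covered by boundedly many sets of diameter at most $4r$.

(3) The set $G_Y$ is a countable union of sets $E=f(B)\cap f(B')$, with $B,B'$ disjoint compact balls. Both $B\cap f^{-1}(E)$ and $B'\cap f^{-1}(E)$ are mapped onto $E$, so each has volume at least $\vol E$. Thus $2\vol E\le J^{-1}\vol E$, and $\vol E=0$.
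\end{proof}

A \emph{blow-up} of $f$ at $x$ is a limit of the maps $f\colon(X,d/r_i,x)\to(Y,d/r_i,f(x))$ with $r_i\to0$. Every sequence of scales has a subsequence along which the limit exists.

\begin{lem}\label{blow}
Every blow-up of $f$ is a $J$-map. At almost every $x$, every blow-up is a linear map between Euclidean spaces, with $|\det|\ge J$ and singular values in $[J,1]$.
\end{lem}

\begin{proof}
Condition \eqref{pull} says that $J\int\psi\cdot(\varphi\circ f)\le\int\varphi$ for all compactly supported continuous functions $0\le\psi\le1$ and $\varphi\ge0$. This passes to the limit by (P2).

By (P5) and \eqref{pull}, almost all of $X$ is covered by countably many sets $\phi(E)$ with $f(\phi(E))\subset\phi'(E')$. Here $\phi,\phi'$ are bi-Lipschitz maps on compact sets $E,E'\subset\R^n$. Put $F=\phi'^{-1}\circ f\circ\phi$. For almost every $e\in E$ the following hold:
\begin{itemize}
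\item $e$ and $F(e)$ are density points of $E$ and $E'$, and $F$ is differentiable at $e$;
\item $\phi$ and $\phi'$ are metrically differentiable at $e$ and $F(e)$;
\item $x=\phi(e)$ and $f(x)$ are regular points, and density points of $\phi(E)$ and $\phi'(E')$.
\end{itemize}
By the doubling property, a set of density one at a point has the same blow-ups there as the whole space. So every blow-up at $x$ is $dF(e)$, acting between the two metric differentials. These are Euclidean norms by regularity. The bounds hold because the blow-up is a $J$-map.
\end{proof}

\begin{lem}\label{lift}
A generic geodesic $\sigma$ in $Y$ satisfies $\cH^1(f^{-1}(\sigma))\le\cL(\sigma)/J$.
\end{lem}

\begin{proof}
Fix $J'<J$. By Lemma \ref{blow}, almost every $x$ belongs, for some $i$, to the closed set
$$\{x:\ |f(x)f(x')|\ge J'|xx'|\text{ whenever }|xx'|<1/i\}.$$
Cutting these sets into small pieces, we cover almost all of $X$ by compact sets $Q_j$ on which $|f(x)f(x')|\ge J'|xx'|$. The sets $E_j=f(Q_j)\setminus\big(G_Y\cup\bigcup_{i<j}f(Q_i)\big)$ are disjoint and cover $f(X)$ up to a null set $N_0$. Also $f^{-1}(E_j)\subset Q_j$. Hence $\cH^1(f^{-1}(\sigma\cap E_j))\le\cH^1(\sigma\cap E_j)/J'$. By Lemmas \ref{generic} and \ref{basic}(2), $\cH^1(f^{-1}(\sigma\cap N_0))=0$. Sum over $j$, and let $J'\to J$ along a sequence.
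\end{proof}

\begin{lem}[Interior inequality]\label{interior}
No point of $\Int X$ is glued. The set $f(\Int X)$ is open, and $f^{-1}$ is locally $1/J$-Lipschitz on it. If $B_s(x)\subset\Int X$, then $f(B_s(x))\supset B_{Js}(f(x))$.
\end{lem}

\begin{proof}
Let $x\in\Int X$ and $y=f(x)$. The fibres are discrete. So there are arbitrarily small balls $B$ about $x$ with $\bar B\subset\Int X$ and $y\notin f(\bar B\setminus B)$. Choose a ball $U$ about $y$ disjoint from $f(\bar B\setminus B)$. We claim that $U\subset f(B)$.

By (P3), the compact set $N_1=f(\bar B\setminus X^\delta)$ has $\cH^{n-1}(N_1)=0$. The set $U'=(U\cap Y^\delta)\setminus N_1$ is an $n$-manifold, open and of full measure in $U$. Suppose $B_{3s}(z)\subset U$. Any two points of $U'\cap B_s(z)$ have connected neighborhoods in this set. A generic geodesic joining these neighborhoods lies in $U'$. Since $U$ is connected and $U'$ is dense in it, $U'$ is connected.

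The set $O=B\cap f^{-1}(U')$ is open in $X^\delta$, and it is nonempty by \eqref{pull}. The map $f\colon O\to U'$ is proper. By Theorem \ref{bk}, applied in charts, it maps some open set homeomorphically onto an open set. The latter contains a point outside $G_Y$. This value has exactly one preimage, at which $f$ is a local homeomorphism. So $f\colon O\to U'$ has degree one modulo 2, and is onto. Taking closures gives $U\subset f(\bar B)$, which proves the claim.

Suppose $f(x')=y$ with $x'\ne x$. Take $B$ small, and a ball $B'$ about $x'$, disjoint from $B$, with $f(B')\subset U$. Then $f(B')\subset G_Y$ has positive volume, contradicting Lemma \ref{basic}(3). Thus $x$ is not glued, and $f|_{\Int X}$ is an open embedding.

Let $B_{3s}(z)\subset f(\Int X)$, and let $\sigma$ be a generic geodesic between points $y,y'\in B_s(z)$. Then $f^{-1}(\sigma)$ is an arc. Lemma \ref{lift} gives $|f^{-1}(y)f^{-1}(y')|\le|yy'|/J$. By continuity this holds for all $y,y'\in B_s(z)$.

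Finally, let $B_s(x)\subset\Int X$. Lift a geodesic of length less than $Js$ starting at $f(x)$ for as long as it stays in $f(\Int X)$. The lift remains in a fixed compact subset of $B_s(x)$, so the whole geodesic lifts.
\end{proof}

\begin{proof}[\bf Proof of (A.1)--(A.4)]
The first two statements are Lemmas \ref{basic}(1) and \ref{interior}.

(A.3) Clearly $d_Y\le d_{\mathcal R}$. The map $f\colon X\to(Y,d_{\mathcal R})$ is 1-Lipschitz and onto, so $(Y,d_{\mathcal R})$ is compact. Hence $d_{\mathcal R}$ and $d_Y$ define the same topology. A generic geodesic $\sigma$ from $y$ to $y'$ is therefore connected for $d_{\mathcal R}$, and
$$d_{\mathcal R}(y,y')\le\cH^1_{d_{\mathcal R}}(\sigma)\le\cH^1(f^{-1}(\sigma))\le|yy'|/J.$$
This extends to all pairs by continuity.

(A.4) If $J>2/3$ and $|f^{-1}(y)|\ge3$, then by (A.1) some preimage has density less than $1/2$. So $y\in f(S^{n-2})$. The first assertion follows from (P3) and Lemma \ref{basic}(2).

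Now let $f$ be onto. Since $G_Y\subset f(\partial X)$, we have $\dim_HG_Y\le n-1$. Let $p\in G_Y$, and take disjoint closed balls $B_1,\dots,B_m$ about its preimages. For small $s$ the sets $f(B_i)$ cover $B_{3s}(p)$. Suppose that $\cH^{n-1}(G_Y\cap B_{3s}(p))=0$. A generic geodesic from $f(B_1)\cap B_s(p)$ to $f(B_2)\cap B_s(p)$ then misses $G_Y$. So the closed sets $f(B_i)$ partition it, which contradicts its connectedness. Hence $\cH^{n-1}(G_Y\cap B_{3s}(p))>0$. The points with three or more preimages do not contribute to this measure.
\end{proof}

\begin{remark}
The assumption $J>1/2$ entered (A.1)--(A.3) only through Lemma \ref{basic}(3). So these statements hold for every $J>0$ if $\vol G_Y=0$. After rescaling $Y$, this covers volume preserving Lipschitz maps with any Lipschitz constant.
\end{remark}

\section{The inequality along boundaries}

We first reduce Theorem A to Theorem \ref{cone}.

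\begin{lem}\label{reduce}
Let $f$ be as in Theorem A, and let $\phi\colon E\to X$ be Lipschitz, with $E\subset\R^k$ compact and $1\le k\le n-1$. For almost every $e\in E$ at which the metric differential of $\phi$ is a norm, every blow-up of $f$ at $\phi(e)$ is split. Moreover, the Jacobian of $f\circ\phi$ at $e$ is $|\det\Lambda|$ times that of $\phi$.
\end{lem}

\begin{proof}
Let $e$ be a density point at which $\phi$ and $f\circ\phi$ are metrically differentiable. Pass to a subsequence along which the rescalings of $\phi$ converge. Their limit is an isometric embedding of the normed space $(\R^k,\mathrm{md}\,\phi(e))$ into the tangent cone, taking $0$ to the vertex. Its composition with the blow-up of $f$ induces the seminorm $\mathrm{md}(f\circ\phi)(e)$. This is a norm, because the blow-up has discrete fibres by Lemmas \ref{blow} and \ref{basic}(1).

It remains to check that an isometric copy $P$ of a $k$-dimensional normed space, with origin at the vertex of an $\nc(0,n)$ cone, is the factor $\R^k\times\{o\}$ of a splitting. Split off one line of $P$ through the origin, by (P6). Each straight line of $P$ is a geodesic, so the $\R$-coordinate is affine along it. Thus this coordinate is linear on $P$. The lines of $P$ parallel to the chosen line stay at bounded distance from it, so they have the form $\R\times\{z\}$. Hence $P=\R\times P'$, where $P'$ is a normed space of dimension $k-1$, and we repeat the argument.

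Dilations preserve each line of $P$ through the vertex. So they respect the splitting, and the other factor is a cone. The identifications with $\R^k$ are linear, and the formula for the Jacobian follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem A, assuming Theorem \ref{cone}]
Put $c(n)=c_0(n)/4$. Consider a point $x=\phi(e)$ as in Lemma \ref{reduce}. We always have $|\det\Lambda|\ge J\theta(x)$. We have $|\det\Lambda|\ge J$ in the following three cases.
\begin{itemize}
\item If $k=n-1$, use Theorem \ref{cone}(1).
\item If $x\in\Int X$, every blow-up is a bi-Lipschitz homeomorphism by Lemma \ref{interior}. Use Theorem \ref{cone}(2).
\item If \eqref{star} holds at $x$, choose the scales so that the tangent cone has a point $p$ with $|p|=1$ at distance at least $\alpha(x)/2$ from its boundary. Use Theorem \ref{cone}(3).
\end{itemize}
Up to an $\cH^k$-null set, $A$ is a countable disjoint union of bi-Lipschitz images of compact subsets of $\R^k$. The area formula gives the assertions about $A$.

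For a curve we may assume $\cL(f\circ\gamma)<\infty$. By Lemma \ref{basic}(2), every subarc satisfies
$$\operatorname{diam}\gamma(I)\le\cH^1(\gamma(I))\le C_X\,\cL(f\circ\gamma|_I).$$
So $\gamma$ is rectifiable. Parametrize it by arc length and apply the above with $k=1$ and $\phi=\gamma$.
\end{proof}

The rest of this section proves Theorem \ref{cone}. We put $\eta=1-J$. For $J=1$, maps between cones preserve the distance to the vertex \cite{LPQ26}. We need a quantitative version, with constants independent of the aperture.

\begin{lem}[Images of rays]\label{ray}
Let $f\colon X\to Y$ be a $J$-map between $\nc(0,n)$ cones with $f(o)=o$. Suppose that $|p|=1$ and $B_\alpha(p)\subset\Int X$, where $0<\alpha\le1$ and $\sqrt\eta\le\alpha/20$. Then $q(s)=s^{-1}f(sp)$ satisfies, for all $s>0$,
$$|q(s)\,q(2s)|\le6\sqrt\eta,\qquad|q(s)|\ge1-5\sqrt\eta.$$
\end{lem}

\begin{proof}
By Lemma \ref{interior}, $B_{J\alpha s}(f(sp))\subset f(B_{\alpha s}(sp))$. This set does not contain the vertex, because interior points are not glued. So $|f(sp)|\ge J\alpha s>\alpha s/2$.

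Write $f(sp)=u(s)\,\xi(\vartheta(s))$, where $u(s)=|f(sp)|$, $\xi$ is a unit speed curve in the cross section of $Y$, and $\vartheta$ is nondecreasing. The plane curve $P(s)=u(s)e^{i\vartheta(s)}$ has the same speed as $f(sp)$. So it is 1-Lipschitz, and $|P(s)|\le s$.

For $1/4\le\sigma<1$, let $\ell_\sigma$ be the affine map on $[\sigma,1]$ that agrees with $P$ at the endpoints. Let $\Delta(\sigma)=\max|P-\ell_\sigma|$. Suppose that $\Delta(\sigma)<\alpha/8$. Since $|P|>\alpha/8$ on $[1/4,1]$, the segment $\ell_\sigma$ misses $0$. It has a continuous argument $\tilde\vartheta$ with $|\tilde\vartheta-\vartheta|<\pi/2$. This argument runs monotonically from $\vartheta(\sigma)$ to $\vartheta(1)$, and $\vartheta(1)-\vartheta(\sigma)<\pi$.

The curve $s\mapsto|\ell_\sigma(s)|\,\xi(\tilde\vartheta(s))$ joins $f(\sigma p)$ to $f(p)$, and has length at most $|P(1)-P(\sigma)|$. Its distance from $f(sp)$ is at most $|\ell_\sigma(s)-P(s)|<J\alpha s$. So it lies in $f(\Int X)$. Lifting it by Lemma \ref{interior} gives
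\begin{equation}\label{chord}
|P(1)-P(\sigma)|\ge J(1-\sigma).
\end{equation}
For $s=(1-\mu)\sigma+\mu$ with $0\le\mu\le1$, we then get
\begin{align*}
|P(s)-\ell_\sigma(s)|^2&=(1-\mu)|P(s)-P(\sigma)|^2+\mu|P(s)-P(1)|^2-\mu(1-\mu)|P(1)-P(\sigma)|^2\\
&\le\mu(1-\mu)(1-J^2)\le\eta.
\end{align*}
Thus $\Delta(\sigma)<\alpha/8$ implies $\Delta(\sigma)\le\sqrt\eta\le\alpha/20$. The function $\Delta$ is continuous and tends to $0$ as $\sigma\to1$. So all these conclusions hold for $\sigma=1/4$. By scaling, their analogues hold on every interval $[s/4,s]$.

Put $Q(s)=P(s)/s$ and $m(s)=|Q(s)-Q(s/2)|\le2$. We have
$$\big(Q(1)-Q(\tfrac12)\big)-\tfrac12\big(Q(\tfrac12)-Q(\tfrac14)\big)=3\big(\ell_{1/4}(\tfrac12)-P(\tfrac12)\big).$$
Hence $m(s)\le\frac12m(s/2)+3\sqrt\eta$ for all $s$, and so $m\le6\sqrt\eta$. Since $\vartheta(s)-\vartheta(s/2)<\pi$, we have $|q(s)\,q(s/2)|\le m(s)$. Finally, \eqref{chord} gives
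$$\tfrac34J\le|Q(1)-\tfrac14Q(\tfrac14)|\le\tfrac34|Q(1)|+3\sqrt\eta.$$
So $|Q(1)|\ge1-5\sqrt\eta$, and the same holds at every scale.
\end{proof}

From now on $f=(g,h)\colon\R^k\times Z\to\R^k\times W$ is a split $J$-map with $J>1/2$. After a reflection we may assume $\det\Lambda>0$. Points of $X$ are written $(t,x)$, and points of $Y$ are written $(b,w)$. By (P6), the volumes are products of Lebesgue measure with $\RCD(0,n-k)$ measures $\mu_Z$ and $\mu_W$.

Let $\Omega=\Int X$, except in case (2) of Theorem \ref{cone}, where we take $\Omega=X$. On the open set $f(\Omega)$, let $\tau$ be the $\R^k$-component of $f^{-1}$. Define
$$G=\frac1J-\det\partial_b\tau,\qquad V(t,x)=\lip\big(h(\cdot,x)\big)(t)\le1.$$
Write $\lip_w\tau$ for the pointwise Lipschitz constant of $\tau(b,\cdot)$. The next lemma shows that the gain $G$ controls both transversal derivatives.

\begin{lem}\label{gain}
Almost everywhere on $f(\Omega)$ we have $G\ge0$ and $(\lip_w\tau)^2\le32\,G$. Almost everywhere on $\Omega$ we have $V^2\le2\,G\circ f$.
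\end{lem}

\begin{proof}
Take a point at which Lemma \ref{blow} applies and at whose image $\partial_b\tau$ exists. Let $M$ be any blow-up there, along a sequence for which the rescalings of $Z$ and $W$ also converge. Write $M=(M_{ij})$ and $M^{-1}=(M^{ij})$ in blocks for $\R^k\times\R^{n-k}$. The corresponding blow-up of $f^{-1}$ is $M^{-1}$, so $\partial_b\tau=M^{11}$.

Let $s$ be the smallest singular value of $M_{22}$. Jacobi's identity gives $\det M^{11}=\det M_{22}/\det M\le s/J$. Therefore
$$G\ge1-s\ge(1-s^2)/2\ge0.$$
Since $M$ and its transpose are contractions, $|M_{12}|^2$ and $|M_{21}|^2$ are at most $1-s^2\le2G$. From $M^{11}M_{12}+M^{12}M_{22}=0$ and $|M^{-1}|\le2$ we get $s|M^{12}|\le2|M_{12}|$. If $s\ge1/2$, this gives $|M^{12}|^2\le32G$. If $s<1/2$, then $G>1/2$ and $|M^{12}|^2\le4\le8G$.

Along scales that realize the upper limit defining $V$, we have $V\le|M_{21}|$. Along scales that realize the one defining $\lip_w\tau$, we have $\lip_w\tau\le|M^{12}|$.
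\end{proof}

For $T\ge1$ and a bounded function $F$ on $\R^k$, put
$$\langle F\rangle_T=\int F(t)e^{-|t|/T}dt\Big/\int e^{-|t|/T}dt,\qquad\Theta(b)=e^{-|\Lambda^{-1}b|/T}.$$
Note that $|\nabla\Theta|\le|\Lambda^{-1}|\Theta/T$. We will use \eqref{null} with test functions containing the factor $\Theta$. Its exponential decay justifies this, by a cutoff.

\begin{proof}[\bf Proof of Theorem \ref{cone}, except case (3)]
Let $Q\subset\R^k$ be a large cube. The image of $Q\times B_1(o)$ lies in the product of the 1-neighborhood of $\Lambda Q$ with $B_1(o)$. Letting $Q$ grow, we get
$$J\mu_Z(B_1(o))\le\det\Lambda\cdot\mu_W(B_1(o)).$$
The ratio of these two measures is the ratio of the densities at the vertices of $X$ and $Y$. So $\det\Lambda\ge J\theta(0,o)$. A similar volume count is used in \cite{MR26}.

In case (1), each of $Z$ and $W$ is a line or a half-line. The image of $\R^k\times(0,\infty)\subset\Int X$ is connected. By Lemma \ref{interior} it misses $\R^k\times\{o\}=f(\R^k\times\{o\})$, so it lies on one side of this hyperplane. Repeating the count with $(0,1)$ in place of $B_1(o)$ gives $\det\Lambda\ge J$.

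In case (2), choose $w$ such that $G(\cdot,w)\ge0$ almost everywhere. The Lipschitz map $\tau(\cdot,w)$ is at bounded distance from $\tau(\cdot,o)=\Lambda^{-1}$. Apply \eqref{null} to these two maps with $\varphi=\Theta$, and let $T\to\infty$. This gives $1/\det\Lambda\le1/J$.
\end{proof}

We turn to case (3). The set $\partial X$ is closed and invariant under dilations and under translations of $\R^k$. If it is nonempty, it contains $\R^k\times\{o\}$. So the hypothesis provides $x_0\in Z$ with
$$|x_0|=1,\qquad\R^k\times B_\alpha(x_0)\subset\Int X.$$
Put $r=\alpha/100$ and $\beta=B_r(x_0)\subset Z$.

\begin{lem}\label{coarse}
Suppose $\sqrt\eta\le\alpha/80$, and let $R=2^j$ with $j\in\mathbb N$. Then $|\Lambda^{-1}|\le2$, and for all $(t,x)\in\R^k\times\beta$,
$$|g(t,x)-\Lambda t|\le11\sqrt\eta,\qquad d\big(h(t,x),R^{-1}h(t,Rx)\big)\le7j\sqrt\eta.$$
\end{lem}

\begin{proof}
For $s\in\R^k$ with $|s|\le1$, regard $X$ and $Y$ as cones with vertices $(t+s,o)$ and $(\Lambda(t+s),o)$. The point $(t,x)$ is at distance at most $2$ from the vertex and at least $\alpha/2$ from $\partial X$. So Lemma \ref{ray} applies to the ray through it, with $\alpha/4$ in place of $\alpha$. Taking $s=0$ and projecting to $W$ gives the last inequality, since $6|x|\le7$.

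Put $\psi=g(t,x)-\Lambda t$. Let $U_s=|\psi-\Lambda s|^2+|h(t,x)|^2$ be the squared distance from $f(t,x)$ to the vertex. Lemma \ref{ray} and the 1-Lipschitz property give
$$0\le|s|^2+|x|^2-U_s\le21\sqrt\eta.$$
For $|s|=1$ it follows that
$$2|\Lambda s|^2=U_s+U_{-s}-2U_0\ge2-42\sqrt\eta,\qquad4|\langle\psi,\Lambda s\rangle|=|U_{-s}-U_s|\le21\sqrt\eta.$$
The first estimate gives $|\Lambda^{-1}|\le2$. The second then gives $|\psi|\le11\sqrt\eta$.
\end{proof}

The mean transversal energy at scale $\rho>0$ is
$$\cE(\rho)=\limsup_{T\to\infty}\frac1{\mu_Z(\beta)}\int_\beta\big\langle V(\cdot,\rho x)^2\big\rangle_T\,d\mu_Z(x)\in[0,1].$$
The following is the key lemma.

\begin{lem}[Comparison of scales]\label{key}
There are positive constants $c_1,C_1$, depending only on $n$, with the following property. If $R=2^j\ge2$ and $(7j+22)\sqrt\eta<r$, then
$$\frac1{\det\Lambda}-\frac1J+c_1\cE(1)\le\frac{C_1}{R^2}\,\cE(R).$$
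\end{lem}

\begin{proof}
In this proof $C$ denotes constants depending only on $n$.

\emph{Step 1: a tube in the image.} Fix $x_1\in\beta$, and define
$$w_0(b)=R^{-1}h(\Lambda^{-1}b,Rx_1),\qquad v(b)=\frac2RV(\Lambda^{-1}b,Rx_1).$$
Then $\lip w_0\le v\le1$. For $x\in\beta$, Lemma \ref{coarse} gives $|\Lambda^{-1}g(t,x)-t|\le22\sqrt\eta$. Hence
\begin{equation}\label{inside}
d\big(h(t,x),w_0(g(t,x))\big)\le|xx_1|+7j\sqrt\eta+22\sqrt\eta<3r.
\end{equation}
Similarly, $(b,w_0(b))$ is within $r+(7j+11)\sqrt\eta<2r$ of $f(\Lambda^{-1}b,x_0)$. By Lemma \ref{interior},
\begin{equation}\label{covered}
B_{8r}(b,w_0(b))\subset f\big(B_{20r}(\Lambda^{-1}b,x_0)\big)\subset f(\Int X).
\end{equation}
Define
$$\zeta(b,w)=\min\Big\{1,\Big(2-\frac{d(w,w_0(b))}{3r}\Big)_+\Big\},\qquad m(b)=\int\zeta^2d\mu_W,\qquad\chi=\frac{\zeta^2}m.$$
By \eqref{inside}, $\zeta\circ f=1$ on $\R^k\times\beta$. By \eqref{covered}, $\tau$ is defined and locally 2-Lipschitz near the support of $\zeta$. On this support $|\tau-\Lambda^{-1}b|\le20r$.

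The left side of \eqref{covered} contains $B_r(b)\times B_{6r}(w_0(b))$, and $f$ does not increase volume. Together with doubling in $W$ and $Z$, this gives
\begin{equation}\label{mass}
2^{-n}\mu_W\big(B_{6r}(w_0(b))\big)\le m(b)\le20^n\mu_Z(\beta).
\end{equation}
Almost everywhere $|\partial_b\zeta|\le v/(3r)$. So $|dm|\le Cvm/r$, and
\begin{equation}\label{dchi}
|\partial_b\chi|\le\frac{Cv\zeta}{rm}.
\end{equation}

\emph{Step 2: averages over cross sections.} Put
$$\bar\tau(b)=\int\tau\chi\,d\mu_W,\qquad\Gamma(b)=\int G\chi\,d\mu_W.$$
We have $|\bar\tau-\Lambda^{-1}b|\le20r\le1$. Since $\int\partial_b\chi\,d\mu_W=0$,
$$d\bar\tau=\int\chi\,\partial_b\tau\,d\mu_W+\int(\tau-\Lambda^{-1}b)\otimes\partial_b\chi\,d\mu_W.$$
So $|d\bar\tau|\le C$, by \eqref{mass} and \eqref{dchi}.

Fix $b$, write $B_s=B_s(w_0(b))$, and let $\tau_0$ be the mean of $\tau(b,\cdot)$ over $B_{3r}$. For $3r\le s\le6r$, (P7) gives
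$$\int_{B_s}|\tau-\tau_0|^2\le C\int_{B_s}|\tau-\tau_{B_s}|^2\le Cr^2\int_{B_s}(\lip_w\tau)^2.$$
The function $\zeta^2(b,\cdot)$ is an average of the indicator functions of these balls. We average the inequality accordingly, as in \cite{DK13}, and use Lemma \ref{gain}. For almost every $b$ this gives
$$\int|\tau-\bar\tau|^2\chi\,d\mu_W\le\int|\tau-\tau_0|^2\chi\,d\mu_W\le Cr^2\Gamma.$$
By \eqref{mass}, \eqref{dchi} and the Cauchy-Schwarz inequality,
\begin{equation}\label{flux}
\int|\tau-\bar\tau|\,|\partial_b\chi|\,d\mu_W\le Cv\sqrt\Gamma.
\end{equation}

\emph{Step 3: gain against cost.} Let $[\,\cdot\,]$ denote the mean with respect to $\Theta\,db$. For each $w$, apply \eqref{null} to $\tau(\cdot,w)$ and $\bar\tau$ with $\varphi=\Theta\chi(\cdot,w)$, and integrate over $w$. Since $\int\chi\det\partial_b\tau\,d\mu_W=1/J-\Gamma$, inequality \eqref{flux} gives
$$\Big|\frac1J-[\Gamma]-[\det d\bar\tau]\Big|\le C[v\sqrt\Gamma]+\frac CT.$$
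Applying \eqref{null} to $\bar\tau$ and $\Lambda^{-1}$ with $\varphi=\Theta$ gives $\big|[\det d\bar\tau]-1/\det\Lambda\big|\le C/T$. We also have $Cv\sqrt\Gamma\le\Gamma/2+C^2v^2/2$ and $[v^2]=4R^{-2}\langle V(\cdot,Rx_1)^2\rangle_T$. Therefore
\begin{equation}\label{balance}
\frac1{\det\Lambda}-\frac1J+\frac12[\Gamma]\le\frac C{R^2}\big\langle V(\cdot,Rx_1)^2\big\rangle_T+\frac CT.
\end{equation}

\emph{Step 4: the gain controls the energy.} On $\R^k\times\beta$ we have $\zeta\circ f=1$ and $e^{-|t|/T}\le3\,\Theta(g(t,x))$. Lemma \ref{gain}, \eqref{pull} and \eqref{mass} give
$$\int_{\R^k\times\beta}V^2e^{-|t|/T}\le6\int_X(G\Theta\zeta^2)\circ f\le\frac6J\int\Theta\,m\,\Gamma\,db\le C\mu_Z(\beta)\int\Theta\,\Gamma\,db.$$
Since $\det\Lambda\le1$, we have $\int\Theta\,db\le\int e^{-|t|/T}dt$. So
$$\frac1{\mu_Z(\beta)}\int_\beta\langle V(\cdot,x)^2\rangle_T\,d\mu_Z(x)\le C[\Gamma].$$
Insert this in \eqref{balance}. The left side of the resulting inequality does not depend on $x_1$. Average over $x_1\in\beta$ and take the upper limit as $T\to\infty$.
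\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{cone}(3)]
Choose $R=2^j\ge2$, depending only on $n$, with $C_1/R^2\le c_1$. Then choose $c_0(n)$ so that $(7j+22)\sqrt{c_0(n)}<1/100$. For every $\rho>0$, the map $p\mapsto\rho^{-1}f(\rho p)$ is a split $J$-map with the same $\Lambda$. Its energy at scale $s$ is $\cE(\rho s)$. Lemma \ref{key} therefore gives
$$\frac1{\det\Lambda}-\frac1J+c_1\cE(\rho)\le c_1\cE(R\rho)\qquad\text{for all }\rho>0.$$
Take the supremum over $\rho$. As $\cE$ is bounded, the energy terms cancel, and $\det\Lambda\ge J$.
\end{proof}

\section{Applications}

\begin{lem}\label{aperture}
If $\theta(x)\ge\theta_0$, then $\alpha(x)\ge a(n,\theta_0)>0$. In an Alexandrov space, $\alpha(x)\ge a(n)\theta(x)$ with $a(n)>0$.
\end{lem}

\begin{proof}
Suppose the first assertion fails. Then there are $\nc(0,n)$ cones $T_i$, with density at least $\theta_0$ at the vertex, whose apertures tend to zero. By (P2) we may assume that they converge. In the limit choose a regular point $p$ with $1/2<|p|<1$, and $s>0$ such that $B_s(p)$ has more than $9/10$ of the Euclidean volume. Let $p_i\to p$. By volume convergence and the Bishop-Gromov inequality, for large $i$ we have $\theta>3/4$ on a ball of fixed radius about $p_i$. This ball misses $\partial T_i$ by (P3). Dilating it gives a contradiction.

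In an Alexandrov space let $\Sigma$ be the space of directions at $x$. If $\partial\Sigma$ is empty, then $\alpha(x)=1$. Otherwise let $\iota=\max d(\cdot,\partial\Sigma)$, so that $\alpha(x)\ge\iota/\pi$. It suffices to show that $\cH^{n-1}(\Sigma)\le\iota\,\cH^{n-2}(\mathbb S^{n-2})$. This is clear for $n=2$.

For $n\ge3$ we use two known facts \cite[Section 3.3]{Pet07}. First, $d(\cdot,\partial\Sigma)$ is concave. Second, the boundary of an $(n-1)$-dimensional Alexandrov space of curvature at least 1 has volume at most $\cH^{n-2}(\mathbb S^{n-2})$. For $0<s<\iota$, the convex set $\Sigma_s=\{d(\cdot,\partial\Sigma)\ge s\}$ is such a space. Its inclusion in $\Sigma$ is a 1-map, so it is open on $\Int\Sigma_s$ by (A.2). Hence the level set $\{d(\cdot,\partial\Sigma)=s\}$ lies in $\partial\Sigma_s$. The coarea formula completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor.density}]
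Combine Lemma \ref{aperture} with \eqref{star}. For optimality use Theorem B. The density of the polyhedron constructed there is at least $2^{-n}a$ at every point.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor.glue}]
The graph of $\phi$ is closed and the boundaries are compact, so $\phi$ is a homeomorphism. For a curve $\gamma$ in $\partial X_1$, Theorem A gives
$$\cL(\phi\circ\gamma)\ge\cL(f\circ\phi\circ\gamma)=\cL(f\circ\gamma)\ge J\cL(\gamma).$$
The same argument applies to $\phi^{-1}$.
\end{proof}

\begin{cor}
In Theorem A, suppose that $f$ is bijective, or that some component of $X$ has empty boundary. Then $X$ is connected, $f$ is bijective, and $J|xx'|\le|f(x)f(x')|\le|xx'|$ for all $x,x'\in X$.
\end{cor}

\begin{proof}
By (A.2), a component without boundary has open and closed image and contains no glued point. So $f$ is bijective in both cases. Then $d_{\mathcal R}$ is the metric of $X$, and (A.3) applies.
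\end{proof}

\begin{cor}
Let $X,Y$ be as in Theorem A, and let $f\colon X\to Y$ be $L$-Lipschitz with $\vol f(A)=\vol A$ for all Borel sets $A$. Suppose that $L^n<2$, and that $1-L^{-n}\le c(n)\alpha^2$ on $\partial X$. Then every curve satisfies
$$L^{1-n}\cL(\gamma)\le\cL(f\circ\gamma)\le L\,\cL(\gamma).$$
\end{cor}

\begin{proof}
After dividing the metric of $Y$ by $L$, the map $f$ is an $L^{-n}$-map.
\end{proof}

\begin{remark}
We have not determined the best value of $c(n)$. If one considers only surjective maps, Theorems A and B place the critical size of $1-J$ between the orders $\alpha^2$ and $\alpha$. Our hypothesis bounds the loss of volume on every set; no rate in terms of the total deficit $\vol X-\vol f(X)$ alone is claimed.
\end{remark}

\end{document}
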